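\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{defn}{Definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{note}{Remark}
\newcommand{\bpf}{\begin{IEEEproof}}
\newcommand{\epf}{\end{IEEEproof}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\nl}{\underline{n}}
\newcommand{\nh}{\overline{n}}

\begin{document}

\title{Multi-hop Half-Duplex Networks: Optimal Diversity-Multiplexing
Tradeoff with Arbitrary Interference and Any Number of Layers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the diversity-multiplexing tradeoff (DMT) of slow-fading networks
with one source, one sink and single-antenna half-duplex nodes. The optimal
DMT was known for networks of $K$ parallel paths that have either
interference ($K\ge3$) or a direct link ($K\ge4$), and for fully connected
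layered networks whose minimum cut is at the source or the sink, as happens
with fewer than four layers.

We show that every network containing $K\ge3$ node-disjoint paths achieves
$K(1-r)$, whatever its other links. One of the paths may be a direct link,
and then $K\ge2$ suffices. In particular, the two-hop network with $N$
mutually interfering relays and a direct link meets the bound $(N+1)(1-r)$.

For fully connected layered networks of any depth and any layer sizes, we
find the optimal DMT in closed form for multiplexing gains $r\le1/2$. It is
in general not piecewise linear, and it can lie strictly below the cut-set
bound. The protocol sends a bounded number of scheduling bits over the
reverse links, and no fixed schedule can replace it in general. For $r>1/2$
we give upper and lower bounds. They coincide on an explicit class of
networks, which contains all those that attain the cut-set bound at every
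$r$. Outside this class a gap remains.

The main tool is a comparison of outage probabilities, derived from
Berndtsson's complex Pr\'ekopa theorem. It removes interference from the
analysis and leaves a deterministic flow problem.
\end{abstract}

\section{Introduction}

\subsection{Prior Work}

The DMT was introduced by Zheng and Tse \cite{ZheTse}, and the cut-set bound
on the DMT of a network was formulated by Yuksel and Erkip \cite{YukErk}.
With full-duplex relays, the quantize-map-and-forward (QMF) scheme of
Avestimehr, Diggavi and Tse \cite{ADT} attains this bound. With half-duplex
relays one must also decide when each relay listens, and the optimal DMT is
known only for special topologies; see \cite{Kolte}.

Sreeram, Birenjith and Kumar \cite{SBK,SBK2} treat two multi-hop families
using amplify-and-forward (AF) protocols. For $K$ parallel paths they attain
the cut-set bound with interference between the paths when $K\ge3$, and with
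a direct link but no interference when $K\ge4$. For fully connected layered
networks they achieve $d_{\max}(1-r)$, where $d_{\max}$ is the size of a
minimum cut. This is optimal when a minimum cut is at the source or the sink.

Oveis Gharan, Bayesteh and Khandani \cite{GBK} independently solve the
two-hop network without a direct link. Pawar, Avestimehr and Tse \cite{PAT}
use QMF to solve the two-hop network with a direct link, under the assumption
that the relays do not hear each other.

G\"und\"uz \emph{et al.} \cite{GKGP} show that a single relay with no direct
link should adapt its listening time to the channel. Kolte, \"Ozg\"ur and
Diggavi \cite{Kolte} study when such adaptation is needed, for one relay and
for two relays with orthogonal links. The capacity of a general half-duplex
network with fixed channels is known within a constant \cite{ADT,OzgDig}. It
is expressed as an optimization over schedules, from which the DMT cannot be
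read off.

\subsection{Classification of Networks}

A network is a graph with bidirectional links. We view each link as two
directed edges. An edge $ab$ goes from its \emph{tail} $a$ to its \emph{head}
$b$, and $E$ is the set of directed edges. Paths from the source to the sink
are \emph{disjoint} if they share no relay and no edge. The following
families are those of \cite{SBK}.

\begin{defn}
A KPP network is a union of $K$ disjoint paths of length at least two. Adding
links between relays gives a KPP(I) network, adding the source-sink link
gives a KPP(D) network, and adding both gives a KPP(I,D) network.
\end{defn}

\begin{defn}
A fully connected layered network has layers $V_0,\dots,V_{L+1}$ of sizes
$n_0,\dots,n_{L+1}$. The layer $V_0$ is the source, $V_{L+1}$ is the sink,
and $n_1,\dots,n_L\ge2$. Any two nodes in consecutive layers are linked.
Links inside a layer are arbitrary, and there are no other links.
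\end{defn}

\emph{Hop $i$} is the set of $N_i=n_in_{i+1}$ edges from $V_i$ to $V_{i+1}$.
It is \emph{interior} if $1\le i\le L-1$. We write
\[
\nl_i=\min\{n_i,n_{i+1}\},\qquad \nh_i=\max\{n_i,n_{i+1}\},\qquad
n_*=\min\{n_1,n_L\}.
\]

\subsection{Setting and Channel Model}\label{sec:model}

Each node has one antenna and cannot transmit while it listens. The fading
coefficients $h=(h_e)_{e\in E}$ are i.i.d.\ $\mathcal{CN}(0,1)$ and constant
over a block. The noise is i.i.d.\ $\mathcal{CN}(0,1)$, and each node has
power at most $\rho$ in each block. As in \cite{SBK}, receivers know their
incoming channels and the sink knows $h$. The block length is unrestricted.
For $0<r<1$, the optimal DMT $d(r)$ is the supremum, over all protocols of
rate $r\log\rho$, of $\liminf_{\rho\to\infty}(-\log P_e/\log\rho)$.

A \emph{state} $\sigma$ declares each node to be transmitting, listening or
idle. A \emph{schedule} $\lambda$ is a probability distribution on states. A
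\emph{cut} $\Omega$ is a set of nodes containing the source but not the sink,
and $\partial\Omega$ is the set of edges leaving it. Let $H_{\Omega,\sigma}$
be the channel matrix from the transmitters in $\Omega$ to the listeners
outside $\Omega$. Put
\[
C(\lambda,h)=\min_\Omega\sum_\sigma\lambda(\sigma)
\log\det(I+\rho H_{\Omega,\sigma}H_{\Omega,\sigma}^\dagger),
\qquad C(h)=\max_\lambda C(\lambda,h).
\]

\begin{thm}[\cite{ADT,PAT,OzgDig}]\label{thm:qmf}
There is a constant $\kappa$, depending only on the number of nodes, with the
following properties.
\begin{enumerate}
\item For a fixed schedule $\lambda$ and rate $R$, QMF with channel knowledge
at the sink alone has error probability at most
$\Pr\{C(\lambda,h)\le R+\kappa\}$ in the limit of long blocks.
\item The capacity is at most $C(h)+\kappa$, even if all nodes know $h$.
\end{enumerate}
\end{thm}

A protocol is \emph{static} if it runs QMF with a schedule that does not
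depend on $h$. We also use the following \emph{adaptive} protocol. Given
$\epsilon>0$, fix a finite list of schedules such that for every $\lambda$
some listed $\lambda'$ satisfies $\lambda'\ge(1-\epsilon)\lambda$. The sink
selects the best listed schedule and sends its index to all nodes along a
spanning tree. QMF is then run with that schedule. If each bit of the index
is repeated $\lceil\rho^{D}\rceil$ times on each link, this first phase fails
with probability $O(\rho^{-D})$, and its duration is negligible in a long
block. Hence for any $D$ and any $r'<r''$,
\begin{equation}\label{eq:adaptive}
P_e\le\Pr\{C(h)\le r''\log\rho\}+O(\rho^{-D})
\end{equation}
is achievable at multiplexing gain $r'$. The feedback uses only the links of
the network, and its number of bits does not grow with $\rho$.

All our bounds are continuous in $r$. It is therefore enough to show that the
value of a lower bound at $r$ is achievable at every $r'<r$, and that the
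value of an upper bound at $r$ is not exceeded at any $r'>r$.

\subsection{Results}

Write $\phi(r)=r/(1-r)$. For $m\le n$, define
\begin{equation}\label{eq:g}
g_{m,n}(r)=\begin{cases}
mn-\max\{(m+n-1)r,\ n\phi(r)\}, & 0\le r\le\frac12,\\[2pt]
g_{m-1,n}(r-\frac12), & \frac12<r<1,\ m\ge2.
\end{cases}
\end{equation}
For a fully connected layered network, define
\begin{align}
d^+(r)&=\min\Big\{n_*(1-r),\ \min_{1\le i<L}g_{\nl_i,\nh_i}(r)\Big\},\\
d^-(r)&=\min\Big\{n_*(1-r),\ \min_{1\le i<L}\nh_i(\nl_i-2r)\Big\},
\end{align}
and consider the condition
\begin{equation}\label{eq:cond}
n_*\le 2\,\nh_i(\nl_i-1)\quad\text{for every interior hop } i.
\end{equation}
Table~\ref{tab:summary} lists the results. We do not determine $d(r)$ in
general in its last row; Remark~\ref{rem:gap} bounds the gap.

\begin{table}[h]
\caption{Summary of Results}\label{tab:summary}
\centering
\renewcommand{\arraystretch}{1.35}
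\begin{tabular}{||l|c|c|c|c|c||}
\hline\hline
Network & Range & Upper bound & Achievable & Protocol & Reference\\
\hline\hline
Any with $K\ge3$ disjoint paths & all $r$ & cut-set & $K(1-r)$ & static &
Thm.~\ref{thm:paths}\\ \hline
KPP(D), KPP(I,D), $K\ge1$ & all $r$ & $(K+1)(1-r)$ & $(K+1)(1-r)$ & static &
Cor.~\ref{cor:kppid}\\ \hline
Fully connected layered & $r\le1/2$ & $d^+(r)$ & $d^+(r)$ & adaptive &
Thm.~\ref{thm:main}\\ \hline
The same, with \eqref{eq:cond} & $r\ge1/2$ & $n_*(1-r)$ & $n_*(1-r)$ & static &
Cor.~\ref{cor:all}\\ \hline
The same, without \eqref{eq:cond} & $r>1/2$ & $d^+(r)$ & $d^-(r)$ & static &
Thms.~\ref{thm:upper}, \ref{thm:static}\\
\hline\hline
\end{tabular}
\end{table}

\section{Relation to Existing Literature}

\begin{enumerate}
\item \emph{Parallel paths.} The results of \cite{SBK,SBK2,PAT} allow
interference or a direct link, but not both. We allow both, for every $K$.
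This answers, with no assumption of relay isolation, the question recalled in
\cite{SBK} of whether a two-hop network can match a transmitter with $N+1$
antennas. The description of schedules by edge colorings is from \cite{SBK}.

\item \emph{Layered networks.} The bound $d^-(r)$ is never below the bound
$d_{\max}(1-r)$ of \cite{SBK,SBK2}, where $d_{\max}=\min_iN_i$. An $n\times n$
interior hop now contributes $n^2-2nr$ in place of $n^2-n^2r$. The bound
$d^+$ improves on the cut-set bound. We use long random codes, whereas
\cite{SBK} gives AF protocols with short explicit codes.

\item \emph{Adaptive schedules.} The term $r/(1-r)$ occurs for one relay in
\cite{GKGP} and for two orthogonal relays in \cite{Kolte}. Those papers use no
feedback. We do not know whether $d^+$ can be achieved when each relay adapts
only to its incoming channels. The minimax exchange between schedules and
cuts used below appears in \cite{CTK}.

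\item \emph{Removal of interference.} Lemma~\ref{lem:compare} is an analogue,
for Gaussian measure, of the fact that a singularity exponent cannot increase
when polynomials degenerate to their initial terms \cite{DemKol}. Its
analytic content is Berndtsson's theorem \cite{Ber}.
\end{enumerate}

\subsection{Outline}

Section~\ref{sec:tools} reduces achievability to a flow problem.
Section~\ref{sec:kpp} applies the reduction to parallel paths, and
Section~\ref{sec:layered} treats layered networks.

\section{Techniques and General Results}\label{sec:tools}

\subsection{Interference Does Not Increase Outage}

A \emph{matching} is a set of directed edges, no two of which share a node.
It defines the state in which its tails transmit and its heads listen. Thus a
random matching defines a schedule.

\begin{defn}
Fix integers $\omega_e\ge0$ for $e\in E$, and let
$\omega(M)=\sum_{e\in M}\omega_e$. A matching $M$ is \emph{leading} if
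$\omega(M')>\omega(M)$ for every other matching $M'$ with the same set of
tails and the same set of heads.
\end{defn}

A subset of a leading matching is leading, since a competitor of the subset
would extend to a competitor of the whole. For a leading $M$ and
$\tau\in\mathbb C$, put
\[
\Delta_M(\tau,h)=\tau^{-\omega(M)}\det\big[\tau^{\omega_{ab}}h_{ab}\big],
\qquad \Delta_\emptyset=1,
\]
where $a$ runs over the tails and $b$ over the heads of $M$, and absent edges
give zero entries. This is a polynomial in $(\tau,h)$, homogeneous in $h$,
with $\Delta_M(0,h)=\pm\prod_{e\in M}h_e$. Define
\[
J_{M,\Omega}(\tau,h)=\log\sum_{M'\subseteq M\cap\partial\Omega}
\rho^{|M'|}\,|\Delta_{M'}(\tau,h)|^2\ \ge\ 0 .
\]
By the Cauchy--Binet formula, $\det(I+\rho HH^\dagger)$ is the sum of
$\rho^k|\Delta|^2$ over all $k\ge0$ and all $k\times k$ minors $\Delta$ of
$H$. So, if $\sigma$ is the state of $M$,
\begin{align}
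J_{M,\Omega}(1,h)&\le\log\det(I+\rho H_{\Omega,\sigma}H_{\Omega,\sigma}^\dagger),
\label{eq:J1}\\
J_{M,\Omega}(0,h)&=\sum_{e\in M\cap\partial\Omega}\log(1+\rho|h_e|^2).
\label{eq:J0}
\end{align}
There is no interference in \eqref{eq:J0}. To compare $\tau=1$ with $\tau=0$
we use the following result.

\begin{thm}[Berndtsson \cite{Ber}]\label{thm:ber}
Let $\psi(\tau,h)$ be plurisubharmonic on $\mathbb C\times\mathbb C^n$, with
$\psi(\tau,e^{\mathrm i\theta}h)=\psi(\tau,h)$ for all real $\theta$. Then
$\tau\mapsto-\log\int_{\mathbb C^n}e^{-\psi(\tau,h)}\,dh$ is subharmonic.
\end{thm}

\begin{lem}\label{lem:compare}
Let $\Psi$ be the maximum of finitely many nonnegative linear combinations of
the functions $J_{M,\Omega}$, all formed with the same $\omega$. For every
$\rho$ and $R$,
\[
\Pr\{\Psi(1,h)\le R\}\ \le\ \Pr\{\Psi(0,h)\le R\}.
\]
\end{lem}

\bpf
The logarithm of a sum of squared moduli of polynomials is plurisubharmonic.
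Nonnegative combinations and finite maxima preserve this property. Hence for
$k>0$ the function $\psi=k(\Psi-R)^++\|h\|^2$ is plurisubharmonic. It is
invariant under $h\mapsto e^{\mathrm i\theta}h$ by homogeneity. By
Theorem~\ref{thm:ber},
\[
F(\tau)=-\log\E\,e^{-k(\Psi(\tau,h)-R)^+}
\]
is subharmonic. Replacing $\tau$ by $e^{\mathrm i\theta}\tau$ has the same
effect on $\Psi$ as replacing each $h_e$ by $e^{\mathrm i\theta\omega_e}h_e$,
which preserves the law of $h$. So $F$ depends only on $|\tau|$, and the
sub-mean inequality gives $F(0)\le F(1)$. Now let $k\to\infty$.
\epf

\subsection{A DMT Lower Bound}

We call $x\in(0,1]^E$ a \emph{strength vector}, and $\sum_e(1-x_e)$ its
\emph{deficit}. The channel $h$ has strengths
$x_e=\min\{1,\log(1+\rho|h_e|^2)/\log\rho\}$. These satisfy
$\rho^{1-x_e}\le\max\{1,|h_e|^{-2}\}$, and $\E|h_e|^{-2\theta}<\infty$ for
$0<\theta<1$. Independence and Markov's inequality give
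\begin{equation}\label{eq:deficit}
\Pr\Big\{\sum_e(1-x_e)\ge D\Big\}=O(\rho^{-\theta D})
\qquad\text{for every }0<\theta<1.
\end{equation}

\begin{thm}\label{thm:flow}
Fix a network, weights $\omega$, and numbers $r,D>0$. Suppose that for every
strength vector $x$ of deficit less than $D$ there is a random leading
matching $M$ with
\begin{equation}\label{eq:cut}
\sum_{e\in\partial\Omega}\Pr\{e\in M\}\,x_e\ \ge\ r
\qquad\text{for every cut }\Omega .
\end{equation}
Then $d(r')\ge D$ for all $r'<r$. If the law of $M$ does not depend on $x$, a
static protocol suffices.
\end{thm}

\bpf
Fix $r'<r''<r$ and let $R=r''\log\rho$. Suppose first that the law $\lambda$
of $M$ is fixed, and let $\Psi_\Omega=\sum_M\lambda(M)J_{M,\Omega}$. By
\eqref{eq:J1} and Lemma~\ref{lem:compare},
\[
\Pr\{C(\lambda,h)\le R\}\le\sum_\Omega\Pr\{\Psi_\Omega(0,h)\le R\}.
\]
By \eqref{eq:J0} and \eqref{eq:cut}, each event on the right forces a deficit
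of at least $D$. Now apply \eqref{eq:deficit} and Theorem~\ref{thm:qmf}.

In general, for a nonnegative measure $\mu$ on cuts, put
$\Psi_\mu=\max_M\sum_\Omega\mu(\Omega)J_{M,\Omega}$, with the maximum over
leading matchings. By \eqref{eq:J1} and the minimax theorem,
$C(h)\ge\min_\mu\Psi_\mu(1,h)$, where $\mu$ ranges over probability measures.
Choose $\epsilon>0$ with $r''<(1-\epsilon)r$. Rounding down to a fine grid
gives a finite set $\mathcal N$ of measures of mass at least $1-\epsilon$,
independent of $\rho$, such that every probability measure dominates a member
of $\mathcal N$. Since $J_{M,\Omega}\ge0$,
\[
\Pr\{C(h)\le R\}\le\sum_{\mu\in\mathcal N}\Pr\{\Psi_\mu(1,h)\le R\}
\le\sum_{\mu\in\mathcal N}\Pr\{\Psi_\mu(0,h)\le R\}.
\]
If the deficit is less than $D$, averaging over the matching in
\eqref{eq:cut} gives $\Psi_\mu(0,h)\ge(1-\epsilon)r\log\rho>R$. The result
follows from \eqref{eq:deficit} and \eqref{eq:adaptive}.
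\epf

\section{Half-Duplex KPP Networks with Interference and a Direct Link}
\label{sec:kpp}

\subsection{Protocols Achieving the Cut-Set Bound}

\begin{thm}\label{thm:paths}
Let a network contain $K$ disjoint paths from the source to the sink, one of
which may be the direct link. A static protocol achieves $K(1-r)$ in each of
the following cases:
\begin{enumerate}
\item $K\ge3$;
\item $K=2$ and the two lengths have the same parity;
\item $K=2$ and one of the paths is the direct link.
\end{enumerate}
\end{thm}

\bpf
In cases 1 and 2 we color the forward edges of the paths with $K$ colors, so
that each color class is a matching. In case 2 the paths form an even cycle,
which we color alternately. In case 1, choose a permutation $\pi$ of the
paths that fixes the direct link, if it is one of them, and no other path.
Give the first edge of path $j$ the color $j$ and its last edge the color
$\pi(j)$. Each remaining edge meets only two other path edges, so these edges
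can be colored greedily.

Let $\omega_e=0$ on the forward edges of the paths and $\omega_e=1$
elsewhere. A matching of weight zero is determined by its tails and heads:
each relay has at most one outgoing edge of weight zero, and the source, if
it is a tail, takes the remaining head. So the color classes are leading.
Let $M$ be a uniformly random color class. Each $\partial\Omega$ contains a
forward edge of every path. If the deficit is below $D=K(1-r)$, the left side
of \eqref{eq:cut} is therefore at least $(K-D)/K=r$, and
Theorem~\ref{thm:flow} applies.

In case 3 the source always transmits and the sink always listens. The relays
activate the odd edges of the longer path for half of the time and its even
edges for the other half. Any cut is crossed by the direct link $f$ and by
some forward edge $e$ of that path. The coefficient $h_e$ is an entry of the
cut matrix in one state, and $h_f$ is an entry in the other. So the value of
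the cut is at least $\frac12(x_e+x_f)\log\rho$. Apply \eqref{eq:deficit} with
$D=2(1-r)$, and Theorem~\ref{thm:qmf}.
\epf

\begin{cor}\label{cor:kppid}
For every $K\ge1$, every KPP(D) or KPP(I,D) network has $d(r)=(K+1)(1-r)$.
This includes the two-hop network with a direct link and $K$ relays linked to
each other in any way.
\end{cor}

\bpf
There are $K+1$ disjoint paths, so Theorem~\ref{thm:paths} gives
achievability. The cut around the source gives the converse.
\epf

\subsection{The Exceptional Case}

The case missing from Theorem~\ref{thm:paths} is a true exception. For
orthogonal protocols this was shown in \cite{SBK}.

\begin{prop}
If a KPP network has $K=2$ and its path lengths differ in parity, then
$d(r)=0$ for all $r$ sufficiently close to $1$.
\end{prop}

\bpf
Let $r_0$ be the maximum over schedules of the minimum over cuts of the
average generic rank of $H_{\Omega,\sigma}$. By Theorem~\ref{thm:qmf},
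$d(r)=0$ for $r>r_0$. Suppose $r_0\ge1$. In a maximizing schedule, let $t_e$
be the probability that the forward edge $e$ is \emph{active}, that is, its
tail transmits and its head listens.

Any two forward edges $e,f$ on different paths form some $\partial\Omega$, so
$t_e+t_f\ge1$. Consecutive edges $e,e'$ on a path are never active together,
so $t_e+t_{e'}\le1$. Both paths have at least two edges, so all these
inequalities are equalities. Thus, almost surely, exactly one of the two
edges at each relay is active. The cuts around the source and the sink have
rank at most one, so at least one of their two edges is active almost surely.
As $t_e+t_f=1$, exactly one is. Active and inactive edges then alternate
around an odd cycle, which is impossible.
\epf

\section{Layered Networks}\label{sec:layered}

All networks in this section are fully connected layered networks.

\subsection{An Upper Bound}

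\begin{thm}\label{thm:upper}
$d(r)\le d^+(r)$ for $0<r<1$, even if all nodes know $h$.
\end{thm}

\bpf
The cuts around the source and the sink give $d(r)\le n_*(1-r)$. Consider an
interior hop between a layer $A$ of size $m$ and a layer $B$ of size $n\ge m$.
We take $A$ to be upstream; otherwise exchange transmitting and listening in
what follows. Choose $Q\subseteq A$, numbers $\zeta_v\in[0,1]$ for $v\in Q$,
and $y\in[0,1]$. Put $j=m-|Q|$, and take $y=0$ if $j=0$. Consider the event
that
\begin{itemize}
\item $|h_{vb}|^2\le\rho^{\zeta_v-1}$ for all $v\in Q$ and $b\in B$;
\item the matrix $H$ from $A\setminus Q$ to $B$ has
$\log\det(I+\rho HH^\dagger)\le y\log\rho+1$;
\item all other coefficients have modulus at most $1$.
\end{itemize}
The DMT of a $j\times n$ Rayleigh channel is $jn-(j+n-1)y$ for $0\le y\le1$
\cite{ZheTse}. So the probability of the event has exponent
\begin{equation}\label{eq:exponent}
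mn-n\sum_{v\in Q}\zeta_v-(j+n-1)y.
\end{equation}

Take any schedule, and let $\ell_v$ be the fraction of time for which $v$
listens. For $Y\subseteq Q$, let $\Omega$ consist of $A\setminus Y$ and all
earlier layers. The function $\log\det(I+\rho HH^\dagger)$ is subadditive over
blocks of rows and over blocks of columns. So on our event the value of
$\Omega$ is at most
\[
\Big(y+\sum_{v\in Y}\ell_v+\sum_{v\in Q\setminus Y}(1-\ell_v)\zeta_v\Big)
\log\rho+O(1).
\]
Since $\min\{\ell,(1-\ell)\zeta\}\le\zeta/(1+\zeta)$, the best choice of $Y$
gives
\[
C(h)\le\Big(y+\sum_{v\in Q}\frac{\zeta_v}{1+\zeta_v}\Big)\log\rho+O(1).
\]
By Theorem~\ref{thm:qmf} and Fano's inequality, \eqref{eq:exponent} bounds the
diversity at every multiplexing gain larger than this coefficient of
$\log\rho$.

For $r\le1/2$, take either $Q=\emptyset$ and $y=r$, or $Q=\{v\}$,
$\zeta_v=\phi(r)$ and $y=0$. For $r>1/2$, make these two choices for
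$r-\frac12$, and add to $Q$ one more node with $\zeta=1$. In both ranges the
smaller of the two exponents is $g_{m,n}(r)$.
\epf

\subsection{A Flow Adapted to the Strengths}

Given a strength vector $x$, we define two averages $u_v,o_v\in(0,1]$ for
each node. They measure how well $v$ is connected to the source and to the
sink. Write $U_i=\sum_{v\in V_i}u_v$ and $O_i=\sum_{v\in V_i}o_v$. Set $u=1$
at the source and $o=1$ at the sink, and for $a\in V_i$, $b\in V_{i+1}$ let
\[
u_b=\frac1{U_i}\sum_{a'\in V_i}u_{a'}x_{a'b},\qquad
o_a=\frac1{O_{i+1}}\sum_{b'\in V_{i+1}}x_{ab'}o_{b'} .
\]
Put $S_i=\sum_{v\in V_i}u_vo_v$, and let $Z_i=\sum u_ax_{ab}o_b$, summed over
hop $i$. Then $Z_i=O_{i+1}S_i=U_iS_{i+1}$. We aim to activate the edge $ab$ of
hop $i$ for the fraction of time
\begin{equation}\label{eq:t}
t_{ab}=\eta_i\,u_ao_b,\qquad \eta_i=r/Z_i .
\end{equation}
The numbers $t_ex_e$ form a flow of value $r$ from the source to the sink,
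because the inflow and the outflow of a relay $v\in V_i$ both equal
$ru_vo_v/S_i$. Hence \eqref{eq:cut} holds for any random matching with
$\Pr\{e\in M\}\ge t_e$ on the edges of all hops.

\begin{lem}\label{lem:flow}
Let $D>0$ and $\gamma_0,\dots,\gamma_L>0$ satisfy $\gamma_i+D\le N_i$.
Suppose that whenever $|i-j|=1$,
\begin{equation}\label{eq:comparable}
\gamma_j\le\gamma_i\qquad\text{or}\qquad\gamma_j/N_j\le\gamma_i/N_i .
\end{equation}
If $x$ has deficit less than $D$, then
\begin{align}
Z_i&\ge\gamma_i &&(0\le i\le L),\label{eq:Z}\\
U_i+O_i-n_i&\ge n_i\min\{\gamma_{i-1}/N_{i-1},\ \gamma_i/N_i\}
&&(1\le i\le L).\label{eq:UO}
\end{align}
\end{lem}

\bpf
Put $\theta_i=\gamma_i/(\gamma_i+D)$. Then $\theta_i\ge\gamma_i/N_i$, and
$\theta_i$ increases with $\gamma_i$. So either alternative in
\eqref{eq:comparable} gives
\begin{equation}\label{eq:theta}
\theta_i\ge\gamma_j/N_j\qquad\text{for }|i-j|\le1 .
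\end{equation}
Let $\delta_i$ be the deficit of hop $i$, and let $A_i=\sum_{j<i}\delta_j$
and $B_i=\sum_{j\ge i}\delta_j$. Thus $A_i+B_i<D$. We claim that for
$1\le i\le L$,
\begin{equation}\label{eq:claim}
\frac{U_i}{n_i}\ge1-(1-\theta_{i-1})\frac{A_i}D,\qquad
\frac{O_i}{n_i}\ge1-(1-\theta_i)\frac{B_i}D .
\end{equation}
By symmetry it suffices to prove the first inequality. If it holds for $i$,
then by \eqref{eq:theta},
\[
U_in_{i+1}\ge N_i\Big(1-\frac{A_i}D\Big)+\gamma_i\frac{A_i}D
\ge\gamma_i+D-A_i .
\]
This bound also holds for $i=0$, where $A_0=0$ and $U_0=1$. Since $u_a\le1$,
the definition of $u_b$ gives
\[
1-\frac{U_{i+1}}{n_{i+1}}\le\frac{\delta_i}{U_in_{i+1}}
\le\frac{\delta_i}{\gamma_i+D-A_i}\le\frac{A_i+\delta_i}{\gamma_i+D}
=(1-\theta_i)\frac{A_{i+1}}D .
\]
This proves \eqref{eq:claim} by induction. Adding its two inequalities gives
\eqref{eq:UO}.

For \eqref{eq:Z}, apply $yy'\ge y+y'-1$ to $y=U_i/n_i$ and
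$y'=O_{i+1}/n_{i+1}$, both of which lie in $[0,1]$. With \eqref{eq:theta},
\eqref{eq:claim} and $N_i-\gamma_i\ge D$, we get
\[
Z_i\ge U_iO_{i+1}-\delta_i
\ge N_i-(N_i-\gamma_i)\frac{A_i+B_{i+1}+\delta_i}{D}\ge\gamma_i .
\]
\epf

We always take $\gamma_0=n_1r$ and $\gamma_L=n_Lr$. For the interior hops we
use one of the two choices
\begin{align}
\gamma_i&=2r\,\nh_i, & D&=d^-(r), & &0<r<1;\label{eq:gs}\\
\gamma_i&=\max\{(n_i+n_{i+1}-1)r,\ \nh_i\phi(r)\}, & D&=d^+(r), &
&0<r\le\tfrac12.\label{eq:ga}
\end{align}
In both cases $\gamma_i+D\le N_i$. To check \eqref{eq:comparable}, fix the
size $m\ge2$ of the layer shared by the two hops, and regard $\gamma$ as a
function of the size $k\ge1$ of the other layer. Then $\gamma$ is
nondecreasing in $k$ and $\gamma/k$ is nonincreasing. For $k\ge2$ this is
clear from the formulas. From $k=1$ to $k=2$, the value changes from $mr$ to
a number in $[mr,2mr]$, because $\phi(r)\le2r$ when $r\le1/2$. So
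\eqref{eq:comparable} holds.

\subsection{Matchings in a Layered Network}

Number the nodes of $V_i$ by $0,\dots,n_i-1$. Order the edges of a hop by
$ab\preceq a'b'$ if $a\le a'$ and $b\le b'$. A \emph{staircase} is a set of
pairwise comparable edges. A set of pairwise incomparable edges is a matching
in which $b$ decreases as $a$ increases, and we call it \emph{decreasing}.
Let $\omega_{ab}$ be the product of the numbers $a$ and $b$ on the edges of
the hops, and $0$ on all other edges.

\begin{lem}\label{lem:leading}
A matching that is a union of decreasing matchings, one in each hop, is
leading.
\end{lem}

\bpf
An edge raises the layer index by at most one, and the total rise over a
matching is determined by its tails and heads. So any competitor also
consists of edges of the hops, and it matches the same two sets in each hop.
By the rearrangement inequality, the decreasing matching is the unique one of
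least weight between these sets.
\epf

\begin{lem}\label{lem:stair}
Give the edges of a hop masses $w_e\ge0$, and let $\Theta$ be the largest
mass of a staircase. There is a measure of total mass $\Theta$ on decreasing
matchings, under which those containing $e$ have mass $w_e$.
\end{lem}

\bpf
Let $T_e$ be the largest mass of a staircase with greatest element $e$, and
assign to $e$ the interval $[T_e-w_e,T_e)\subseteq[0,\Theta)$. Distinct
comparable edges receive disjoint intervals. So the edges whose intervals
contain a given point form a decreasing matching. Use Lebesgue measure on
$[0,\Theta)$.
\epf

The next lemma lets us attach the source or the sink to a schedule that is
already built.

\begin{lem}\label{lem:hall}
Let $W$ be a random subset of a finite set $V$, and let $t_v\ge0$. Suppose
that $\sum_{v\in X}t_v+\Pr\{X\subseteq W\}\le1$ for every nonempty
$X\subseteq V$. Then one can select at random at most one element of
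$V\setminus W$, so that each $v$ is selected with probability $t_v$.
\end{lem}

\bpf
Regard the values of $W$ as supplies, equal to their probabilities. Let the
demand $t_v$ be served by the values that omit $v$. The hypothesis is Hall's
condition for this transportation problem.
\epf

\subsection{A Static Protocol}

\begin{thm}\label{thm:static}
A static protocol achieves $d^-(r)$ for all $0<r<1$.
\end{thm}

\bpf
If $L\le2$ or $n_*=2$, there are $n_*$ disjoint paths of equal length, and
Theorem~\ref{thm:paths} applies. Otherwise, discard relays so that $V_1$ and
$V_L$ have size $n_*$ and every other relaying layer has size
$\min\{n_i,\lceil n_*/2\rceil\}$. An interior hop that is affected still has
$\nh_i\ge n_*/2$ and $\nl_i\ge2$, so $\nh_i(\nl_i-2r)\ge n_*(1-r)$. Hence
$d^-$ does not decrease, and now $n_2,n_{L-1}\le2n_*/3$.

By Lemma~\ref{lem:flow} with \eqref{eq:gs}, the times \eqref{eq:t} are at
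most $1/(2\nh_i)$ in an interior hop and at most $1/n_*$ in the two end hops.
By Theorem~\ref{thm:flow}, it suffices to build one random leading matching
with these edge probabilities.

For $v\in V_i$ let $\xi_v=v/(2n_i)$. Assign to the edge $ab$ of an interior
hop $i$ the arc
\[
\frac i2+\xi_a+\xi_b+\Big[0,\frac1{2\nh_i}\Big)\pmod 1 .
\]
Take all edges whose arcs contain a uniformly random point of the circle.
Distinct comparable edges of a hop have disjoint arcs. A node $v\in V_i$ is a
head only within $\frac{i-1}2+\xi_v+[0,\frac12)$, and a tail only within the
complementary arc $\frac i2+\xi_v+[0,\frac12)$. So we obtain a matching that
is decreasing in each hop.

Let $W$ be the set of its tails in $V_1$. Then $|W|\le n_2$, and each node of
$V_1$ is in $W$ with probability $n_2/(2n_*)$. If $|X|>n_2$, then
$\Pr\{X\subseteq W\}=0$. If $1\le|X|\le n_2$, then
\[
\frac{|X|}{n_*}+\Pr\{X\subseteq W\}\le\frac{3n_2}{2n_*}\le1 .
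\]
So Lemma~\ref{lem:hall} adds the edges from the source, each with probability
$1/n_*$. The edges to the sink are added in the same way. The result is
leading by Lemma~\ref{lem:leading}.
\epf

\begin{note}\label{rem:static}
Suppose a layer of size $m$ has no internal links, and both adjacent layers
have size $n\ge m$. Under a fixed schedule, each of its nodes listens for at
most half of the time or transmits for at most half of the time. Put the
nodes of the first kind on the sink side of a cut, and the others on the
source side. If the $mn$ crossing edges have $|h_e|^2\le\rho^{2r/m-1}$, this
cut has value at most $r\log\rho+O(1)$. So no fixed schedule exceeds
$n(m-2r)$. When such a layer attains the minimum in $d^-$,
Theorem~\ref{thm:static} is therefore optimal among static protocols. On the
other hand, $g_{m,n}(r)>n(m-2r)$ for $0<r<1/2$.
\end{note}

\subsection{The Optimal DMT}

To reach $d^+$ we must realize the times \eqref{eq:t} under the choice
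\eqref{eq:ga}. A node may then have to transmit for more than half of the
time. We let each layer choose a random \emph{mode}, in which only one of its
nodes both listens and transmits.

We use a standard consequence of the integrality of transportation polytopes.
Suppose each node is given a probability distribution on a finite set of
roles. Then the roles can be assigned jointly, with these distributions, so
that the number of nodes in each role is always the floor or the ceiling of
its mean. We call this \emph{rounding}.

\begin{lem}\label{lem:modes}
Let $u_v,o_v\in(0,1]$ for $v$ in a finite set. Put $U=\sum u_v$ and
$\beta=\sum(u_v+o_v-1)^+$, and assume $\beta>0$. There is a random triple
$(z,p,q)$, consisting of a node $z$ and two nonnegative vectors with
$\E p=u$ and $\E q=o$, such that always:
\begin{enumerate}
\item $(p_v,q_v)\in\{(1,0),(0,1),(0,0)\}$ for $v\ne z$;
\item $(p_z,q_z)=(1,\beta)$, or else $\beta\le1$ and $(p_z,q_z)=(\beta,1)$;
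\item $\sum_vp_v\le U+1$.
\end{enumerate}
\end{lem}

\bpf
Let $\varepsilon_v=(u_v+o_v-1)^+$ and $\pi_v=\varepsilon_v/\beta$, so that
$\sum\pi_v=1$. Call $(1,0)$ the label T and $(0,1)$ the label R. An
unlabelled node other than $z$ gets $(0,0)$.

\emph{Case 1: $\beta>1$.} Round the roles $z$, T, R with probabilities
$\pi_v$, $u_v-\pi_v$, $o_v-\varepsilon_v$. These are nonnegative and their
sum is at most $1$. Exactly one node has the role $z$, and it gets
$(1,\beta)$. The means are $u$ and $o$, and
$\sum p_v\le1+\lceil U-1\rceil\le U+1$.

\emph{Case 2: $\beta\le1$.} Define
\[
(\alpha_v,\alpha'_v)=\begin{cases}
(u_v,o_v), & \varepsilon_v=0,\\
\big(\frac{1-o_v}{1-\varepsilon_v},\frac{1-u_v}{1-\varepsilon_v}\big), &
0<\varepsilon_v<1,\\
(1,0), & \varepsilon_v=1.
\end{cases}
\]
Then $\alpha_v+\alpha'_v\le1$, with equality if $\varepsilon_v>0$. Also
$u_v=\alpha_v+\varepsilon_v\alpha'_v$ and
$o_v=\alpha'_v+\varepsilon_v\alpha_v$. We label $v$ by T or R with
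probabilities $\alpha_v$ and $\alpha'_v$. We let $z=v$ with probability
$\pi_v$, independently of the label of $v$. In the label of $z$, we replace
the entry $0$ by $\beta$. Any such construction has the right means and
satisfies properties 1 and 2.

To obtain property 3, let $\nu=\sum(1-\pi_v)\alpha_v$. Then
$U=\nu+\E p_z\ge\nu+\beta$. If $\lceil\nu\rceil\le U$, round the roles $z$,
T, R with probabilities $\pi_v$, $(1-\pi_v)\alpha_v$, $(1-\pi_v)\alpha'_v$,
and label $z$ afterwards. This gives
$\sum p_v\le\lceil\nu\rceil+1\le U+1$. Otherwise
$\sum\alpha_v\le U<\lceil\nu\rceil$. In this case round the labels alone and
choose $z$ independently. This gives
$\sum p_v\le\lceil\nu\rceil+\beta\le U+1$.
\epf

\begin{thm}\label{thm:main}
Every fully connected layered network has $d(r)=d^+(r)$ for $0<r\le1/2$.
That is, $d(r)$ is the least of $n_*(1-r)$ and the numbers
\[
n_in_{i+1}-(n_i+n_{i+1}-1)\,r,\qquad
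n_in_{i+1}-\max\{n_i,n_{i+1}\}\,\frac r{1-r}\qquad(1\le i<L).
\]
\end{thm}

\bpf
The converse is Theorem~\ref{thm:upper}. If $L=1$ or $r=1/2$, then
$d^+(r)=d^-(r)$ and Theorem~\ref{thm:static} applies. So let $L\ge2$ and
$r<1/2$, and let $x$ have deficit less than $d^+(r)$. By
Theorem~\ref{thm:flow} and Lemma~\ref{lem:leading}, it suffices to find a
random matching that is decreasing in each hop and has the edge probabilities
\eqref{eq:t}.

\emph{Step 1: Bounds on the times.} Apply Lemma~\ref{lem:flow} with
\eqref{eq:ga}. From \eqref{eq:Z},
\begin{equation}\label{eq:eta}
\eta_i(n_i+n_{i+1}-1)\le1\quad(0\le i\le L),\qquad
\eta_in_{i+1}\le1-r\quad(1\le i<L).
\end{equation}
For $1\le i\le L$ put
\[
\beta_i=\sum_{v\in V_i}(u_v+o_v-1)^+,\qquad
c_i=\frac r{S_i}=\eta_iO_{i+1}=\eta_{i-1}U_{i-1}.
\]
For $j\in\{i-1,i\}$ we have $n_i\gamma_j/N_j\ge\phi(r)$. For an interior hop
this follows from $\gamma_j\ge\nh_j\phi(r)$, and for an end hop from
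$n_ir\ge2r\ge\phi(r)$. So \eqref{eq:UO} gives
$S_i\ge\beta_i\ge U_i+O_i-n_i\ge\phi(r)$. Hence $c_i\le1-r$, and
\begin{equation}\label{eq:c}
c_i\beta_i\le r,\qquad c_i(1+\beta_i)\le1 .
\end{equation}

\emph{Step 2: Modes.} For $2\le i\le L$, let the mode of $V_i$ be the random
triple of Lemma~\ref{lem:modes}. Let the mode of $V_1$ be a $0$--$1$ vector
$p$ of mean $u$, obtained by rounding. The sink has the single mode $q=1$.
In every relaying layer, $p_v\le1$ and $\sum p_v\le U_i+1$.

\emph{Step 3: One hop.} Fix $1\le i\le L$. Draw the modes of $V_i$ and
$V_{i+1}$ independently. Take $p$ from the first, and $q$ and $z$ from the
second. Give the edge $ab$ the mass $\eta_ip_aq_b$, and let $\Theta$ be the
largest mass of a staircase. We claim that
\begin{equation}\label{eq:Theta}
\E[\Theta\mid\text{mode of }V_i]\le1,\qquad
\E[\Theta\mid\text{mode of }V_{i+1}]\le1 .
\end{equation}
A staircase is a forest, since each of its edges in turn brings in a new
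node. So it has at most $n_i+n_{i+1}-1$ edges. If $i=L$ or $\beta_{i+1}\le1$,
then all $q_b\le1$, and $\Theta\le1$ by \eqref{eq:eta}.

Otherwise $q_z=\beta_{i+1}>1$. Root each tree of the forest, at $z$ if the
tree contains $z$, and charge each edge to its endpoint farther from the
root. Each node is charged at most once, and $z$ is not charged. An edge
charged to $a\in V_i$ has $p_aq_b\le\beta_{i+1}p_a$. An edge charged to
$b\in V_{i+1}$ has $p_aq_b\le q_b$. Thus
\[
\Theta\le\eta_i\Big(\beta_{i+1}\sum_ap_a+\sum_{b\ne z}q_b\Big).
\]
Given the mode of $V_{i+1}$, the mean of the bracket is at most
$\beta_{i+1}U_i+n_{i+1}$. Given the mode of $V_i$, it is at most
\[
\beta_{i+1}(U_i+1)+(O_{i+1}-\beta_{i+1})\le\beta_{i+1}U_i+n_{i+1}.
\]
By \eqref{eq:eta} and \eqref{eq:c},
$\eta_i(\beta_{i+1}U_i+n_{i+1})\le c_{i+1}\beta_{i+1}+1-r\le1$. This proves
\eqref{eq:Theta}.

Apply Lemma~\ref{lem:stair} to each pair of modes, and weight the result by
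the probability of the pair. This gives a measure on triples
\[
(\text{mode of }V_i,\ M_i,\ \text{mode of }V_{i+1}),
\]
where $M_i$ is a decreasing matching in hop $i$. By \eqref{eq:Theta}, its two
marginals on modes are dominated by the laws of the modes. The two shortfalls
have equal total mass. Add any coupling of the shortfalls, with
$M_i=\emptyset$. We now have a probability law on triples under which both
modes have their prescribed laws, and
\begin{align}
\Pr\{ab\in M_i\}&=\eta_iu_ao_b=t_{ab},\notag\\
\Pr\{a\text{ is a tail of }M_i\mid\text{mode of }V_i\}&=c_ip_a,
\label{eq:tail}\\
\Pr\{b\text{ is a head of }M_i\mid\text{mode of }V_{i+1}\}&=c_{i+1}q_b.
\label{eq:head}
\end{align}

\emph{Step 4: Joining the hops.} For $i=2,\dots,L$ in turn, we couple the
triples of hops $i-1$ and $i$ so that they contain the same mode $(z,p,q)$ of
$V_i$. Condition on this mode. A node $v\ne z$ has $p_vq_v=0$, so by
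\eqref{eq:tail} and \eqref{eq:head} it cannot be both a head of $M_{i-1}$ and
a tail of $M_i$. For $z$, the conditional probabilities of these two events
add up to $c_i(1+\beta_i)\le1$. We can therefore choose the coupling so that
the two events are disjoint. Then $M_1\cup\dots\cup M_L$ is a matching.

\emph{Step 5: The source.} The edge from the source to $v\in V_1$ needs
probability $c_1o_v$, where $c_1=\eta_0\le1/n_1$. Let $W$ be the set of tails
of $M_1$. For a nonempty proper subset $X$ of $V_1$, \eqref{eq:tail} gives
\[
\sum_{v\in X}c_1o_v+\Pr\{X\subseteq W\}\le c_1(|X|+1)\le1 .
\]
By rounding, all entries of the mode of $V_1$ equal $1$ with probability
$(U_1-n_1+1)^+$. So for $X=V_1$ the left side is at most
\[
c_1\big(O_1+(U_1-n_1+1)^+\big)\le c_1\max\{n_1,\,1+\beta_1\}\le1 .
\]
Lemma~\ref{lem:hall} now adds the edges from the source, which completes the
matching.
\epf

\subsection{Comparison with the Cut-Set Bound}

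The cuts between consecutive layers give the bound
\[
d_{\rm cut}(r)=\min_{0\le i\le L}\{N_i-(n_i+n_{i+1}-1)r\}.
\]

\begin{cor}\label{cor:all}
If \eqref{eq:cond} holds, then $d(r)=d^+(r)$ for all $0<r<1$, and
$d(r)=n_*(1-r)$ for $r\ge1/2$. If \eqref{eq:cond} fails, then
$d(1/2)<d_{\rm cut}(1/2)$. Consequently, $d=d_{\rm cut}$ on $(0,1)$ if and only
if $d^+=d_{\rm cut}$ on $(0,1/2]$.
\end{cor}

\bpf
For $m\ge2$ and $1/2\le r\le1$ we have $m-2r\ge2(m-1)(1-r)$. So
\eqref{eq:cond} gives $d^-(r)=n_*(1-r)$ in this range. Since
$d^-\le d\le d^+\le n_*(1-r)$ and $d\le d_{\rm cut}\le n_*(1-r)$, all these
functions agree there. Theorem~\ref{thm:main} covers $r\le1/2$. If
\eqref{eq:cond} fails, then $d(1/2)=\min_{1\le i<L}(N_i-\nh_i)<n_*/2$. This is
less than $d_{\rm cut}(1/2)$, because $\nh_i>(n_i+n_{i+1}-1)/2$.
\epf

\emph{Example:} For $(n_1,\dots,n_4)=(12,3,3,12)$, the protocol of \cite{SBK}
guarantees $9(1-r)$, and $d_{\rm cut}(r)=\min\{9-5r,\,12(1-r)\}$. The optimal
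DMT is
\[
d(r)=\begin{cases}
9-5r, & 0<r\le2/5,\\
9-3r/(1-r), & 2/5\le r\le1/2,\\
12(1-r), & 1/2\le r<1.
\end{cases}
\]

\begin{note}\label{rem:gap}
The case left open is $r>1/2$ with $d^-(r)<n_*(1-r)$. Let a hop of sizes
$m\le n$ attain the minimum in $d^-(r)$, and put $s=r-\frac12$. Then
\[
d^+(r)-d^-(r)\le2ns-\max\{(m+n-2)s,\ n\phi(s)\}
\le\min\Big\{\frac{n-m+2}2,\ (3-2\sqrt2)\,n\Big\}.
\]
For a square hop this determines $d(r)$ to within $1$, whatever the size of
the hop. We do not know whether $d=d^+$ throughout this range.
\end{note}

\end{document}
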